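\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem}{The Reduction Problem}
\newtheorem*{mainthm}{The Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title{Good and bad primes for the Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every simple Lie algebra, every level and every prime $p$, we decide whether
the Verlinde category has a semisimple reduction modulo $p$. The bad primes are
exactly those dividing the dimension of a simple object, with one family of
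exceptions. For $\mathfrak{so}_{2n}$ at level $3$ all these dimensions are
algebraic units, but every proper prime divisor of $2n+1$ is bad. The proof
includes an equivalence between $E_8$ at level $4$ and the even part of the
$D_{18}$ planar algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a complex fusion category and write down its $6j$ symbols. They can be
chosen to be algebraic numbers, so one can try to reduce them modulo a prime $p$.
If some choice of bases produces a fusion category in characteristic $p$, the
prime is called \emph{good}, and otherwise it is called \emph{bad}. These notions
are due to Etingof and Gelaki \cite{EG}, who began the study of the following
problem.

\begin{problem}
Find the bad primes of the known fusion categories, and decide when they can be
read off from the dimensions of the simple objects.
\end{problem}

A prime dividing one of these dimensions is always bad. Etingof and Gelaki proved
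the converse for group-theoretical categories, using the It\^o--Michler theorem
on character degrees. The converse does not hold for all fusion categories.
(For structural analogues of the It\^o--Michler theorem in the weakly integral
case, see \cite{Bur}.)

After finite groups, the main source of fusion categories is quantum groups at
roots of unity. These are also studied in \cite{EG}. To our knowledge the
determination there is confined to simply laced Lie algebras and to primes which
are not small compared with the Coxeter number, and no complete answer has
appeared since. We claim no novelty in that range. Our aim is to solve the
problem for all types, levels and primes.

\begin{defn}
Let $\g$ be a simple Lie algebra with dual Coxeter number $h^\vee$, and let
$m\in\{1,2,3\}$ be the ratio of the squared lengths of its long and short roots.
For a level $k\geq1$ put
\[
\kappa=k+h^\vee,\qquad \ell=m\kappa,\qquad q=e^{\pi i/\ell}.
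\]
The Verlinde category $\cC(\g,k)$ is the category of tilting modules for
$U_q(\g)$ modulo negligible morphisms.
\end{defn}

We list the classical types as $A_n$ ($n\geq1$), $B_n$ ($n\geq3$),
$C_n$ ($n\geq2$) and $D_n$ ($n\geq4$).

\begin{mainthm}
The bad primes of $\cC(\g,k)$ are as follows.
\begin{enumerate}
\item Outside the cases in (2), a prime $p$ is bad if and only if $p\mid\ell$
and $p\neq\ell$.
\item The special cases are
\[
\begin{array}{l|l}
(\g,k)&\text{bad primes}\\ \hline
\g\text{ simply laced},\ k=1&\text{none}\\
(G_2,1),\ (F_4,1),\ (F_4,2),\ (E_6,2),\ (E_8,3),\ (E_8,4)&\text{none}\\
(B_n,1),\ (E_7,2)&2\\
(G_2,2)&3\\
(C_n,1)&p\mid n+2,\ p\neq n+2.
\end{array}
\]
\item Every bad prime divides the dimension of a simple object, unless
$(\g,k)=(D_n,3)$ with $2n+1$ composite. In that case the dimensions of all simple
objects are algebraic units.
\end{enumerate}
\end{mainthm}

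For example, $3$ is bad for $\mathfrak{so}_8$ at level $3$. Taking $2n+1=p^2$
gives, for each odd prime $p$, a unitary modular category whose simple objects
all have unit dimension and whose only bad prime is $p$.

The answer does not depend on the choice of a place above $p$, so the theorem also
covers all Galois conjugates of these categories. We do not treat the other
quantum group categories, in which $m>1$ and the order of $q^2$ is prime to $m$.

Section \ref{sec:good} constructs the reductions. Most come from tilting modules,
by the method of Andersen and Paradowski \cite{AP}. The special cases come from
equivalences with other categories, and the hardest of these is $(E_8,4)$.
Section \ref{sec:bad} shows that all other primes are bad. One counting lemma
handles most of the classical cases, and a short list of weights handles the
exceptional ones. For $(D_n,3)$ we find a matrix entry of a crossing whose
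denominator cannot be removed by any choice of bases. Appendix \ref{app} explains
how to check the dimension formulas by hand.

\section{Background}

\subsection{What is a good prime?}

Fix an embedding of $\overline{\mathbb Q}$ in $K=\overline{\mathbb Q}_p$, and let
$\cO$ be the ring of integers of $K$. We say that $p$ \emph{divides} an algebraic
integer if its image is not a unit of $\cO$.

Let $\cC$ be a fusion category over $\overline{\mathbb Q}$, and extend scalars
to $K$. Choose a basis of $\Hom(Z,X\otimes Y)$ for each triple of simple objects,
using the unit constraint when $X$ or $Y$ is $\one$. Each space
$\Hom(W,X\otimes Y\otimes Z)$ then has two tree bases, according to whether
$X,Y$ or $Y,Z$ are fused first. They are related by a matrix $F^{XYZ}_W$.

\begin{defn}\label{def:good}
The choice of bases is integral if
\begin{enumerate}
\item all the matrices $F^{XYZ}_W$ and their inverses have entries in $\cO$, and
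\item the $(\one,\one)$ entries of $F^{XX^*X}_X$ and of its inverse are units.
\end{enumerate}
The prime $p$ is good if there is an integral choice for some embedding.
\end{defn}

The first condition says that the associator reduces modulo the maximal ideal,
and the second says that the reduction is rigid. Every argument below works for
every embedding, so we leave it fixed from now on.

An integral choice passes to fusion subcategories and to Deligne products. It also
survives twisting the associator by a cocycle with values in roots of unity. In
particular, pointed categories have no bad primes.

In a spherical category the product of the two entries in (2) is $d(X)^{-2}$,
where $d$ is the dimension. This is why a prime dividing some $d(X)$ is bad.

\subsection{Weights and dimensions}

We use \cite{BK} for the standard facts about $\cC(\g,k)$. It is a modular
category, and it is unitary \cite{Wen98}. Normalize the inner product so that
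short roots have squared length $2$, let $\theta$ be the highest root, and number
the fundamental weights $\omega_i$ as in Bourbaki. The \emph{level} of $\lambda$
is $\ip\lambda\theta/m$. The simple objects $V_\lambda$ are indexed by the set
$\Lambda_k$ of dominant weights of level at most $k$, or equivalently those with
$\ip{\lambda+\rho}\theta<\ell$.

The twist on $V_\lambda$ is $q^{\ip\lambda{\lambda+2\rho}}$. If $V$ is minuscule,
then $V_\lambda\otimes V$ is the sum of the $V_{\lambda+\mu}$ over the weights
$\mu$ of $V$ with $\lambda+\mu\in\Lambda_k$. With
$[a]=(q^a-q^{-a})/(q-q^{-1})$, Weyl's formula reads
\begin{equation}\label{eq:weyl}
d_\lambda=d(V_\lambda)=
\prod_{\alpha>0}\frac{[\ip{\lambda+\rho}\alpha]}{[\ip\rho\alpha]}.
\end{equation}

\begin{defn}
For $e\geq2$, let $N_e(\lambda)$ be the number of positive roots $\alpha$ for
which $e$ divides $\ip{\lambda+\rho}\alpha$. Call $e$ visible if $N_e$ is not
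constant on $\Lambda_k$.
\end{defn}

\begin{lem}\label{lem:visible}
A prime $p$ divides some $d_\lambda$ if and only if $\ell/p^j$ is a visible
integer for some $j\geq1$.
\end{lem}

\begin{proof}
Write $\Phi_e$ for the cyclotomic polynomials. Up to a power of $q$,
formula \eqref{eq:weyl} is
\[
\prod_{2\leq e<\ell}\Phi_e(q^2)^{N_e(\lambda)-N_e(0)}.
\]
The exponents are nonnegative, since \eqref{eq:weyl} is a Laurent polynomial when
$q$ is a variable. A difference of distinct roots of unity is a non-unit of $\cO$
exactly when their ratio has $p$-power order. As $q^2$ has order $\ell>e$, the
number $\Phi_e(q^2)$ is a non-unit exactly when $\ell/e$ is a power of $p$.
\end{proof}

\section{Constructing reductions}\label{sec:good}

\subsection{Tilting modules}

\begin{thm}\label{thm:tilting}
If $p\nmid\ell$ or $p=\ell$, then $p$ is good for $\cC(\g,k)$.
\end{thm}

Let $R\subset\cO$ be the ring of integers of a sufficiently large finite extension
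of $\mathbb Q_p$ containing $q$, and let $\mathbb F$ be its residue field. We use
Lusztig's divided power form of the quantum group over $R$, $\mathbb F$ and $K$.
Write $\Delta(\lambda)$ for the Weyl modules and $T(\lambda)$ for the
indecomposable tilting modules. We need the following known results.

\begin{enumerate}
\item[(a)] Tensor products of tilting modules are tilting \cite{Par}. Morphism
spaces between tilting modules over $R$ are free and commute with base change,
and $T_R(\lambda)$ reduces to $T_{\mathbb F}(\lambda)$. Hence direct sum
decompositions lift from $\mathbb F$ to $R$. See \cite[II.E, II.H]{Jan}.

\item[(b)] Under the hypothesis of the theorem, the strong linkage principle holds
over $\mathbb F$ for the affine Weyl group with walls
$\ip{\lambda+\rho}\alpha\in\ell\mathbb Z$. If $p\nmid\ell$, then $q^2$ still has
order $\ell$ in $\mathbb F$, and this is \cite{And}. If $p=\ell$, then $\g$ is
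simply laced and $q=-1$ in $\mathbb F$. Changing the generators by signs
identifies the modules with those of the algebraic group \cite[\S33.2]{Lus},
and \cite[II.6.13]{Jan} applies.
\end{enumerate}

By (b), $\Delta_{\mathbb F}(\lambda)$ is simple when $\lambda$ has level at most
$k+1$. So $\Delta_R(\lambda)=T_R(\lambda)$ for these weights. Linkage also provides
translation functors, with their usual effect on Weyl filtrations
\cite[II.7]{Jan}. Each of them is a summand of tensoring with a tilting module.

\begin{lem}\label{lem:negligible}
If $\xi$ is dominant and not in $\Lambda_k$, then $T_R(\xi)\otimes_RK$ is
negligible.
\end{lem}

\begin{proof}
We follow the wall-crossing argument of \cite{AP}. First, every wall of every
alcove contains a weight lying on no other wall. It is enough to check this for
the fundamental alcove. There we need affine Dynkin labels $x_i$ for $\mu+\rho$
with $\sum a_i^\vee x_i=\kappa$, one prescribed label being zero and the rest
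positive. If the prescribed label is not $x_0$, set the other finite labels to $1$
and solve for $x_0$. If it is $x_0$, we need $k+1$ to be a sum of comarks
$a_i^\vee$ with $i\neq0$. These comarks include $1$, except for $E_8$, where they
include $2$ and $3$.

We claim that $T_{\mathbb F}(\xi)$ is a summand of
$\Delta_{\mathbb F}(\nu)\otimes M$ for some $\nu$ of level $k+1$ and some tilting
module $M$. Let $C$ be the alcove with $\xi$ in its upper closure, and induct on
the distance from $C$ to the fundamental alcove. At distance zero, $\xi$ itself
has level $k+1$.

Otherwise $C$ shares a wall with a dominant alcove at smaller distance. Choose a
weight $\mu$ on this wall and no other, and a weight $\eta$ inside $C$. The claim
holds for $\mu$ by induction. Translating $T_{\mathbb F}(\mu)$ off the wall gives
a tilting module with highest weight $\eta$, so the claim holds for $\eta$.
Translating $T_{\mathbb F}(\eta)$ to the linkage class of $\xi$ gives a tilting
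module with highest weight $\xi$, so it holds for $\xi$.

By (a) the claim also holds over $R$. Finally, $\Delta_K(\nu)$ is simple of
dimension zero, and negligible modules form a thick tensor ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilting}]
For $\lambda,\mu\in\Lambda_k$, decompose $\Delta_R(\lambda)\otimes\Delta_R(\mu)$
into indecomposables. By Lemma \ref{lem:negligible}, only the summands
$\Delta_R(\nu)$ with $\nu\in\Lambda_k$ survive in $\cC(\g,k)$. Their inclusions
therefore form a basis of $\Hom(V_\nu,V_\lambda\otimes V_\mu)$, and their
projections form the dual basis.

An entry of an $F$ matrix or of its inverse is a composite of such inclusions and
projections. It is an endomorphism of some $\Delta_R(\nu)$, so it lies in $R$.
The evaluation and coevaluation maps are also defined over $R$, so in $\cC(\g,k)$
they are $R$-multiples of the chosen projections and inclusions. The zigzag
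identities then show that the two entries in Definition \ref{def:good}(2)
divide $1$.
\end{proof}

\subsection{Objects of dimension less than two}

Let $\cA_r$ be the even part of $\cC(A_1,r-2)$. It has $\lfloor r/2\rfloor$ simple
objects. We recall three consequences of the classification below index four
\cite{GHJ,FK}. Let $Y$ be a simple object of a unitary fusion category, with
$1<d(Y)<2$.

\begin{itemize}
\item We have $d(Y)=2\cos(\pi/r)$ for an integer $r$, and the principal graph
of $Y$ is an $ADE$ diagram with Coxeter number $r$.
\item If $r$ is odd this diagram must be $A_{r-1}$, and $Y\otimes Y^*$ generates
a copy of $\cA_r$.
\item If $Y$ is self-dual and its fusion graph is a path starting at $\one$, then
$Y$ generates a copy of $\cC(A_1,r-2)$, possibly twisted by a sign cocycle.
\end{itemize}

The coincidences in the next proof are well known.

\begin{prop}\label{prop:small}
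In each case of part (2) of the Main Theorem other than $(E_8,4)$, all the primes
not listed there are good.
\end{prop}

\begin{proof}
The simply laced categories at level $1$ are pointed. The spin representation in
$(B_n,1)$ and the vector representation in $(C_n,1)$ are self-dual and minuscule.
Their fusion graphs are paths, with $r=4$ and $r=n+2$ respectively. Now apply
Theorem \ref{thm:tilting} to $\cC(A_1,r-2)$.

In the other cases \eqref{eq:weyl} gives the following objects. Three decimal
places are enough to determine $r$.
\[
\begin{array}{c|ccccccc}
(\g,k)&(G_2,1)&(F_4,1)&(G_2,2)&(F_4,2)&(E_8,3)&(E_6,2)&(E_7,2)\\ \hline
|\Lambda_k|&2&2&4&5&5&9&6\\
\lambda&\omega_1&\omega_4&\omega_2&\omega_1&\omega_2&\omega_2&\omega_1\\
d_\lambda&1.618&1.618&1.879&1.919&1.919&1.802&1.618\\
r&5&5&9&11&11&7&5
\end{array}
\]
Counting simple objects shows that the first five categories are $\cA_r$.

In a braided fusion category, two fusion subcategories with trivial intersection
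generate a copy of their Deligne product. The category $\cC(E_6,2)$ has three
invertible objects, so it is the product of $\cA_7$ and a pointed category. In
$\cC(E_7,2)$ the self-dual object $V_{\omega_2}$ has dimension $\sqrt2$. So this
category is the product of $\cA_5$ and a possibly twisted $\cC(A_1,2)$. In each
case Theorem \ref{thm:tilting} for $A_1$ gives the required primes.
\end{proof}

\subsection{The category $\cC(E_8,4)$ is the even part of $D_{18}$}

Here $\ell=34$, so Theorem \ref{thm:tilting} says nothing about $2$ or $17$, and
there is no object of small dimension to help. We will find the same category
inside one with $\ell=17$.

The objects $V_0$ and $V_{32\omega_1}$ form a commutative algebra in $\cA_{34}$.
Its category of modules is the even part of the $D_{18}$ subfactor planar algebra,
and has ten simple objects \cite{KO}, \cite[\S4.1]{MPS10}.

\begin{thm}\label{thm:E8}
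The even part of $D_{18}$ is equivalent both to $\cC(E_8,4)$ and to a fusion
subcategory of $\cC(D_8,3)$. Hence $\cC(E_8,4)$ has no bad primes.
\end{thm}

The second equivalence is a case of level-rank duality \cite{MPS11}. One lemma
gives both.

\begin{lem}\label{lem:recognition}
Let $\cB$ be a unitary ribbon fusion category with fewer than $17$ simple objects.
Suppose it is generated by a self-dual simple object $X$ with
$d(X)=1+2\cos(\pi/17)$ and $X\otimes X\cong\one\oplus X\oplus Y$, where $Y$ is
simple. Then $\cB$ is the even part of $D_{18}$.
\end{lem}

\begin{proof}
Let $t$ be the twist of $X$. Both braid generators act on the line
$\Hom(\one,X^{\otimes3})$ by the same scalar $s$, and $s^2=t^{-1}$. Rotation acts
by $ts^2=1$. So this line is spanned by a rotationally invariant trivalent vertex.

The pivotal category generated by this vertex is closed under adjoints, and so is
nondegenerate. Its first invariant spaces have dimensions $1,0,1,1,3$. By
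\cite{MPS17}, a trivalent category with these dimensions and positive loop value
is quantum $SO(3)$, with parameter determined by the loop value. Here this gives a
surjective tensor functor $\cA_{34}\to\cB$. The crossing of $X$ with itself is in
its image, so the braiding of $\cB$ comes from a braiding on $\cA_{34}$. By the
classification of braidings in \cite{MPS17}, this is the standard one or its
reverse.

A surjective braided tensor functor between fusion categories identifies its
target with the modules over a connected \'etale algebra in its source
\cite[\S3]{DMNO}. At level $32$ the only such algebras for $\mathfrak{sl}_2$ are
$V_0$ and $V_0\oplus V_{32\omega_1}$ \cite{KO}. The first has $17$ simple modules
in $\cA_{34}$, so we have the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E8}]
The ten simple objects of $\cC(E_8,4)$ are self-dual, and \eqref{eq:weyl} gives
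\[
\begin{array}{c|cccccccccc}
\lambda&0&2\omega_1&2\omega_8&\omega_6&\omega_1&\omega_2&\omega_7&
\omega_1+\omega_8&\omega_8&\omega_3\\ \hline
d_\lambda&1&[3]&[5]&[7]&[9]&[11]&[13]&[15]&\frac12[17]&\frac12[17]
\end{array}
\]
Put $X=V_{2\omega_1}$, so that $d(X)=1+2\cos(\pi/17)$ and
$d(X)^2-1\approx7.797$. The nontrivial dimensions below $8$ are approximately
$2.966$, $4.831$, $5.419$ and $6.531$. The only sum of these equal to $7.797$ is
that of the first two. Hence $X\otimes X\cong\one\oplus X\oplus V_{2\omega_8}$.
By Lemma \ref{lem:recognition}, $X$ generates the even part of $D_{18}$, which
accounts for all ten objects.

In $\cC(D_8,3)$ the vector representation $V$ has dimension
$1+[15]=1+2\cos(\pi/17)$. The object $J=V_{3\omega_1}$ is invertible of order two,
and $X=J\otimes V$ is $V_{2\omega_1}$. Thus
\[
X\otimes X\cong V\otimes V\cong\one\oplus X\oplus V_{\omega_2}.
\]
The subcategory generated by $X$ has its weights in the root lattice. There are
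ten of these in $\Lambda_3$: in the usual coordinates they are
\[
0,\ (1^2),\ (1^4),\ (1^6),\ (1^7,\pm1),\ (2),\ (2,1^2),\ (2,1^4),\ (2,1^6).
\]
So Lemma \ref{lem:recognition} applies again. Since $\ell=17$ for $\cC(D_8,3)$,
every prime is good for it by Theorem \ref{thm:tilting}.
\end{proof}

\section{All other primes are bad}\label{sec:bad}

Throughout this section $k\geq2$, the prime $p$ is a proper divisor of $\ell$,
and $e=\ell/p$.

\begin{thm}\label{thm:dimensions}
The prime $p$ divides some $d_\lambda$, unless $(\g,k)$ is one of
\[
(D_n,3),\quad(E_6,2),\quad(E_8,3),\quad(E_8,4),\quad(F_4,2),
\]
or $(\g,k,p)$ is $(E_7,2,5)$ or $(G_2,2,2)$.
\end{thm}

By Lemma \ref{lem:visible} it is enough to show that $e$, or some other
$\ell/p^j$, is visible. We treat the classical types in \S\ref{sec:classical} and
the exceptional types in \S\ref{sec:exceptional}. Then \S\ref{sec:three} deals
with $(D_n,3)$.

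\subsection{The classical types}\label{sec:classical}

Let $\delta_f(x)$ be $1$ if $f\mid x$ and $0$ otherwise, and put
\[
w_f(x,y)=\delta_f(x-y)+\delta_f(x+y).
\]
We will regard $\lambda+\rho$ as the set of its coordinates. Then $N_e$ becomes a
quadratic function on subsets.

\begin{lem}\label{lem:four}
Let $\Omega$ be a finite set and $2\leq n\leq|\Omega|-2$. For $n$-element subsets
$S\subset\Omega$ put
\[
N(S)=\sum_{x\in S}u(x)+\sum_{\{x,y\}\subset S}w(x,y),
\]
where $w$ is symmetric and nonnegative. Suppose there are distinct
$a,b,c,d\in\Omega$ with $w(a,b)>0$ and $w(a,c)=w(b,d)=0$. Then $N$ is not
constant.

Such elements exist for $w=w_f$, $f\geq2$, provided that $\Omega$ contains
$1,2,3,4,f-1$, and also contains $0$ when $f=3$.
\end{lem}

\begin{proof}
Choose a set $T$ of $n-2$ other elements. Then
\begin{multline*}
N(T\cup\{a,b\})+N(T\cup\{c,d\})-N(T\cup\{a,c\})-N(T\cup\{b,d\})\\
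=w(a,b)+w(c,d)>0.
\end{multline*}
For $(a,b,c,d)$ take $(1,3,2,4)$ if $f$ is $2$ or $4$, take $(1,2,0,3)$ if $f=3$,
and take $(1,f-1,2,3)$ if $f\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimensions} in the classical types]
Write $\lambda+\rho=(x_1,\dots,x_n)$.

\emph{Type $A_{n-1}$.} Here $\ell=n+k$, and the pairings with positive roots are
the $x_i-x_j$. Every $n$-subset of $\{0,\dots,\ell-1\}$ gives a weight in
$\Lambda_k$. Apply Lemma \ref{lem:four} with $w(x,y)=\delta_e(x-y)$ and
$(a,b,c,d)=(0,e,1,e+1)$.

\emph{Type $C_n$.} Here $\kappa=n+k+1\geq5$, and the pairings are $x_i\pm x_j$ and
$2x_i$. The weights are the $n$-subsets of $\{1,\dots,\kappa-1\}$. The number
$e=2\kappa/p$ is at most $\kappa$ and is not $3$, so the lemma applies with
$w=w_e$.

\emph{Type $D_n$.} Here $\ell=2n-2+k$, and the pairings are $x_i\pm x_j$. Every
$n$-subset of $\{0,\dots,\lfloor\ell/2\rfloor\}$ gives a weight in $\Lambda_k$.
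For $k\geq4$ this set has at least $n+2$ elements, and the lemma applies with
$w=w_e$. For $k=2$ we have $\ell=2n$. The vector representation then has dimension
$2$, and a half-spin representation has dimension
$\prod_{j=1}^{n-1}2\cos(j\pi/2n)=\sqrt n$.

\emph{Type $B_n$.} Here $\kappa=2n-1+k$, the pairings are $2(x_i\pm x_j)$ and
$2x_i$, and $\Lambda_k$ is given by $x_1+x_2<\kappa$. If $e$ is odd, then
$e=\kappa$ and $k$ is even. In this case $N_e(0)=0$, while
$\lambda=\frac k2\omega_1$ has $2x_1=e$.

Now let $e=2f$, so that $f=\kappa/p$. The spin representation has dimension
$\prod_{j=1}^n(q^{2j-1}+q^{1-2j})$, which shows that $e$ is visible when $f$ is
odd and at most $2n-1$. Assume that $f$ is not of this form. Then $f\geq2$ and
$f\neq3$. Every $n$-subset $S$ of $\Omega=\{1,\dots,\lfloor\kappa/2\rfloor\}$
gives a weight in $\Lambda_k$, with
\[
N_e(S)=\sum_{x\in S}\delta_f(x)+\sum_{\{x,y\}\subset S}w_f(x,y).
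\]
For $k\geq5$ the lemma applies.

For $k\leq4$ we have $f\leq\kappa/2\leq2n-1$, so $f$ is even. This forces $k=3$
and $|\Omega|=n+1$. The elements of $\pm\Omega\cup\{0\}$ represent each residue
modulo $\kappa$ once, except for $\kappa/2$, which occurs twice. Hence
\[
N_e(\Omega\setminus\{j\})=\text{constant}+\delta_f(2j)-\delta_f(j-\kappa/2).
\]
As $\kappa/2$ is $0$ or $f/2$ modulo $f$, the values at $j=f/2$ and $j=f$ differ.
\end{proof}

\subsection{The exceptional types}\label{sec:exceptional}

The formulas below are instances of \eqref{eq:weyl} with $q$ a variable. Suppose
$\lambda,\mu\in\Lambda_k$, and write $d_\lambda/d_\mu$ as a ratio of products of
quantum integers. If the numerator and the denominator contain different numbers
of multiples of $e$, then $e$ is visible.

For large $e$ we use the ratios $r_j=d_{j\omega}/d_{(j-1)\omega}$ along one ray.
\[
\renewcommand{\arraystretch}{1.8}
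\begin{array}{c|c|c|c}
\g&\omega&\text{level of }j\omega&r_j\\ \hline
E_6&\omega_1&j&\frac{[j+8][j+11]}{[j][j+3]}\\
E_7&\omega_7&j&\frac{[j+9][j+13][j+17]}{[j][j+4][j+8]}\\
E_8&\omega_8&2j&\frac{[j+19][j+23][j+28][2j+29]}{[j][j+5][j+9][2j+27]}\\
F_4&\omega_4&j&\frac{[j+2][j+7][j+10][2j+11][2j+16]}{[j][j+3][j+8][2j+4][2j+9]}
\end{array}
\]
For small $e$ we also use the following table of weights. Its last column lists
some values of $e$ that each weight makes visible.
\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|c|c|l}
\g&\lambda&\text{level}&d_\lambda&e\\ \hline
E_6&\omega_1+\omega_6&2&\frac{[5][8][10][12][13]}{[4]^2[6]}&5\\
E_6&\omega_1+\omega_2&3&\frac{[6][8][9][10][12][14]}{[3][4][5][7]}&2,3,4,6,8\\
E_7&\omega_6&2&\frac{[12][15][18][19]}{[2][4][5]}&3,9\\
E_8&\omega_7&3&\frac{[14][18][21][24][25][31][32]}{[2][5][6][9][12][16]}&7\\
E_8&\omega_2&3&\frac{[19][20][21][25][30][31][32]}{[3][4][5][6][7][16]}&19\\
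E_8&2\omega_1&4&
\frac{[14][15][18][21][24][27][30][31][32][33]}{[2][4][5][6][7]^2[8][10][11]}&3,9\\
E_8&\omega_7+\omega_8&5&
\frac{[14][18][20][22][24][25][26][30][32][34]}{[3][5][6][7][9][11][13][17]}&
5,\ 15,\text{ even }e\leq18\\
F_4&\omega_1&2&\frac{[12][13][20]}{[2][5][6]}&4,10
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{thm:dimensions} in the exceptional types]
In type $E$ we have $k\geq2e-h^\vee$. This ensures that the weights used for large
$e$ lie in $\Lambda_k$.

\emph{Type $E_6$, with $\ell=12+k$ and $k\geq3$.} For $e\geq9$ use $r_{e-8}$, and
for $e=7$ use $r_3$. The table covers the other values.

\emph{Type $E_7$, with $\ell=18+k$.} For $e\geq10$ use $r_{e-9}$. This includes
the case $k=2$, $p=2$. For $k\geq3$, use $r_1$ for $e=2,6,7$, use $r_3$ for
$e=4,5,8$, and use the table for $e=3,9$.

\emph{Type $E_8$, with $\ell=30+k$.} If $k=2$, then $\ell/4=8$ is visible by
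$r_1$. Now let $k\geq5$. For $e\geq20$ use $r_{e-19}$. For $e=11,13,17$, the
equation $30+k=pe$ forces $k\geq25,9,21$ respectively, and we use $r_5,r_3,r_6$
respectively. The table covers the other values.

\emph{Type $F_4$, with $\ell=2(9+k)$ and $k\geq3$.} First let $p=2$, so that
$e=k+9\geq12$. Then $r_{e-10}$ works unless $e=16$, and in that case $\ell/4=8$ is
visible by $r_1$.

Now let $p$ be odd. Then $e$ is even and $k\geq\frac32e-9$. For $e\geq8$ with
$e\neq10$ use $r_{e-7}$. For $e=6$ use $r_2$, and for $e=4,10$ use the table. For
$e=2$ take $\lambda=\omega_3+\omega_4$, which has level $3$. Then $\lambda+\rho$
pairs to $2$ with every simple root, so $N_2(\lambda)>N_2(0)$.

\emph{Type $G_2$, with $\ell=3(4+k)$.} The pairings of $j\omega_1+\rho$ with the
positive roots are
\[
3,\quad j+1,\quad j+4,\quad 2j+5,\quad 3j+6,\quad 3j+9,
\]
and $j\omega_1$ has level $j$. Comparing $j=2$ with $j=0$ shows that $3$ and $6$
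are visible. Also $N_e(0)=0$ whenever $e\geq7$ and $e\neq9$.

If $p=3$, then $e=k+4$. For $e\neq6,9$ take $j=k$. For $e=9$ use $\ell/9=3$.

If $p\neq3$, then $e=3f$ with $f=\kappa/p$. For $f\geq4$ take $j=f-3$. Only $f=3$
remains. Then either $(k,p)=(2,2)$, which is excluded, or $k\geq11$. In the latter
case $2\rho\in\Lambda_k$, and $N_9(2\rho)=3$ while $N_9(0)=1$.
\end{proof}

\subsection{Even orthogonal algebras at level three}\label{sec:three}

\begin{thm}\label{thm:three}
Every simple object of $\cC(D_n,3)$ has dimension an algebraic unit. Every proper
prime divisor of $\ell=2n+1$ is bad.
\end{thm}

\begin{proof}
For the first statement, let $f\geq2$ divide $\ell$. We show that $f$ is not
visible. Write $\lambda+\rho=(x_1,\dots,x_n)$, where
$x_1>\dots>x_{n-1}>|x_n|$ and $x_1+x_2<\ell$. The sum
$N_f=\sum_{i<j}w_f(x_i,x_j)$ is unchanged by each of the substitutions
\[
x_n\mapsto-x_n,\qquad x_1\mapsto\ell-x_1,\qquad
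(x_i)_i\mapsto(\tfrac\ell2-x_i)_i.
\]
So we may assume that the $x_i$ form the set $\{0,\dots,n\}\setminus\{j\}$ for
some $j$. The integers from $-n$ to $n$ represent each residue modulo $\ell$ once.
Since $f$ is odd,
\[
\sum_{\substack{0\leq y\leq n\\ y\neq j}}w_f(j,y)
=\frac\ell f+\delta_f(j)-1-\delta_f(2j)=\frac\ell f-1.
\]
This does not depend on $j$, so neither does $N_f$. By Lemma \ref{lem:visible},
no prime divides any $d_\lambda$.

For the second statement, note that $3\leq e\leq(2n+1)/3\leq n-1$. Write weights
as partitions, and put
\[
V=V_{(1)},\qquad U=V_{(1^{e-1})},\qquad W=V_{(2,1^{e-1})}.
\]
Since $V$ is minuscule, the space $H=\Hom(W,U\otimes V\otimes V)$ is
two-dimensional. In its first tree basis, $U\otimes V$ is fused to either
$V_{(2,1^{e-2})}$ or $V_{(1^e)}$.

Let $\sigma$ be the operator on $H$ which crosses the two copies of $V$. The
summand $\one$ of $V\otimes V$ does not contribute to $H$. So $\sigma$ is diagonal
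in the second tree basis, with entries $q$ and $-q^{-1}$. If the bases were
integral, the matrix of $\sigma$ in the first tree basis would therefore have
entries in $\cO$.

Let $s$ be its diagonal entry for $V_{(2,1^{e-2})}$, which does not depend on how
the basis vectors are scaled. We compute $s$ as in the seminormal form for Hecke
algebras \cite{Wen88}. Let $M_1$ be the double braiding of $U$ with the first $V$,
and let $M_2$ be the double braiding of $U\otimes V$ with the second. Then
$M_2=\sigma M_1\sigma$. Since $\sigma^{-1}=\sigma-(q-q^{-1})$, this gives
\begin{equation}\label{eq:JM}
\bigl(\sigma-(q-q^{-1})\bigr)M_2=M_1\sigma.
\end{equation}

Both $M_i$ are diagonal in the first tree basis. By the formula for twists, a step
which adds a box in row $a$ and column $b$ has double braiding $q^{2(b-a)}$. On
our basis vector, $M_1$ therefore acts by $q^2$ and $M_2$ by $q^{2-2e}$. The
corresponding diagonal entry of \eqref{eq:JM} is
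$(s-q+q^{-1})q^{2-2e}=q^2s$, so
\[
s=-\frac{q^{-e}}{[e]}.
\]
The algebraic integer $[e]$ is divisible by $\Phi_e(q^2)$, which is a non-unit of
$\cO$ because $\ell/e=p$. Thus $s\notin\cO$, and $p$ is bad.
\end{proof}

\begin{rem}
By level-rank duality, the root lattice part of $\cC(D_n,3)$ corresponds to the
even part of the $D_{2n+2}$ planar algebra \cite{MPS11}. So the family in which
dimensions miss the bad primes is also the family that accounts for $(E_8,4)$.
\end{rem}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{thm:tilting}, Proposition \ref{prop:small} and Theorem \ref{thm:E8}
give all the claimed good primes. For $k\geq2$, Theorems \ref{thm:dimensions}
and \ref{thm:three} give all the claimed bad primes, together with part (3).

For $k=1$, bad primes are claimed only for $B_n$ and $C_n$. By the proof of
Proposition \ref{prop:small}, these categories have the same dimensions as
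$\cC(A_1,2)$ and $\cC(A_1,n)$ respectively. Theorem \ref{thm:dimensions} for $A_1$
shows that each listed prime divides one of these dimensions.
\end{proof}

\appendix
\section{A short guide to checking the tables}\label{app}

In a simply laced type, group the positive roots by their coefficients at the
nodes where $\lambda$ is nonzero. Within each group $\ip\lambda\alpha$ is
constant, and the heights $\ip\rho\alpha$ fall into strings of consecutive
integers. The product \eqref{eq:weyl} telescopes along each string.

For example, the roots of $E_8$ with coefficient $1$ at the first node have heights
\[
1,\dots,22;\quad 4,\dots,19;\quad 6,\dots,17;\quad 7,\dots,16;\quad 10,\dots,13.
\]
Those with coefficient $2$ have heights $17,\dots,29$ and one more of height $23$.
Shifting the first group by $2$ and the second by $4$ gives the formula for
$d_{2\omega_1}$. At $q=1$ the eight entries in the table of weights become the
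classical dimensions
\[
650,\ 1728,\ 1539,\ 30380,\ 147250,\ 4881384,\ 4096000,\ 52.
\]

For $(E_8,4)$ put $s_a=2\sin(a\pi/34)$. The only identities needed are
$s_{34-a}=s_a$ and $s_{2a}=s_as_{17-a}$. Applying the second with $a=1,2,4,8$
gives $s_1s_9s_{13}s_{15}=1$. Then, for instance,
\[
d_{2\omega_1}=\frac{s_3s_{13}s_{14}s_{15}s_{16}}{s_5s_6s_7s_8s_{11}}
=s_3s_9s_{13}s_{15}=\frac{s_3}{s_1}=[3].
\]

\begin{thebibliography}{99}

\bibitem{EG} P. Etingof and S. Gelaki, \emph{Reductions of tensor categories
modulo primes}, arXiv:1102.2517.

\bibitem{Bur} S. Burciu, \emph{An It\^o--Michler type theorem and the prime class
graph of weakly integral braided fusion categories}, arXiv:2611.04942.

\bibitem{AP} H. H. Andersen and J. Paradowski, \emph{Fusion categories arising
from semisimple Lie algebras}, Comm. Math. Phys. 169 (1995).

\bibitem{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories
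and modular functors}, Amer. Math. Soc., 2001.

\bibitem{Wen98} H. Wenzl, \emph{$C^*$ tensor categories from quantum groups},
J. Amer. Math. Soc. 11 (1998).

\bibitem{Par} J. Paradowski, \emph{Filtrations of modules over the quantum
algebra}, Proc. Sympos. Pure Math. 56, Part 2 (1994).

\bibitem{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, second
edition, Amer. Math. Soc., 2003.

\bibitem{And} H. H. Andersen, \emph{The strong linkage principle for quantum
groups at roots of 1}, J. Algebra 260 (2003).

\bibitem{Lus} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser,
1993.

\bibitem{GHJ} F. Goodman, P. de la Harpe and V. F. R. Jones, \emph{Coxeter graphs
and towers of algebras}, Springer, 1989.

\bibitem{FK} J. Fr\"ohlich and T. Kerler, \emph{Quantum groups, quantum
categories and quantum field theory}, Lecture Notes in Math. 1542, Springer, 1993.

\bibitem{KO} A. Kirillov, Jr. and V. Ostrik, \emph{On a $q$-analogue of the McKay
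correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$
conformal field theories}, Adv. Math. 171 (2002).

\bibitem{MPS10} Morrison, Peters and Snyder, \emph{Skein theory for the $D_{2n}$
planar algebras}, arXiv:0808.0764.

\bibitem{MPS11} Morrison, Peters and Snyder, \emph{Knot polynomial identities and
quantum group coincidences}, Quantum Topol. 2 (2011).

\bibitem{MPS17} Morrison, Peters and Snyder, \emph{Categories generated by a
trivalent vertex}, Selecta Math. 23 (2017), arXiv:1501.06869.

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt
group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677
(2013).

\bibitem{Wen88} H. Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors},
Invent. Math. 92 (1988).

\end{thebibliography}

\end{document}
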